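\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\SC}{\mathcal C_c^+}
\newcommand{\SF}{\mathcal F}
\newcommand{\SG}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\rb}{\bar\rho}
\numberwithin{equation}{section}

\begin{document}
\title{The wave speed of the KPP equation with noise\\ vanishes at the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We follow the front speed $B(\theta)$ of the one-dimensional KPP equation with branching noise through the critical value $\theta_c$ for survival. The speed is $-\infty$ below $\theta_c$ and zero at $\theta_c$, where the expected displacement of the front is $O(t^{1-\sigma})$ for some $\sigma>0$. Just above $\theta_c$ it satisfies $\sqrt\pi(\sqrt\theta-\sqrt{\theta_c})\le B(\theta)\le C(\theta-\theta_c)^\sigma$. Unlike in the nearest-neighbor contact process, one population can pass through another without the two being connected. The central estimate shows that at criticality this is polynomially unlikely on large scales.
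\end{abstract}

\noindent{\bf MSC2020 subject classification.} Primary 60H15; Secondary 60K35, 35R60.

\section{Introduction}

This article is about non-negative solutions of
\begin{equation}\label{spde}
\partial_tu=\partial_{xx}u+\theta u-u^2+\sqrt u\,\dot W,\qquad t>0,\ x\in\RR,
\end{equation}
where $\dot W$ is space-time white noise and $\theta>0$. Mueller and Tribe derived this equation from long range contact processes \cite{MT95} and found a phase transition \cite{MT94}. Let $\SC$ be the set of non-negative continuous functions with compact support, $\PP_f$ the law of the solution started from $f$, and $\tau=\inf\{t:u_t\equiv0\}$. There is $\theta_c\in(0,\infty)$ such that, for $0\not\equiv f\in\SC$, the probability $\PP_f(\tau=\infty)$ is zero if $\theta<\theta_c$ and positive if $\theta>\theta_c$.

The position of a front is described by the right marker $R_0(f)=\sup\{x:f(x)>0\}$. The left marker $L_0$ is defined symmetrically. Let $u^{*,l}$ be the increasing limit of solutions whose initial data vanish on $[0,\infty)$ and increase to infinity on $(-\infty,0)$, see \cite[Remark~2.8]{K17}. By subadditivity, the speed
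\[
B(\theta)=\lim_{t\to\infty}\EE[R_0(u^{*,l}_t)]/t=\inf_{t\ge1}\EE[R_0(u^{*,l}_t)]/t\in[-\infty,\infty)
\]
exists. Tribe \cite{T96} constructed travelling waves for $\theta>\theta_c$. Kliem \cite{K18} proved that $B(\theta)>0$ in this range, and that $B(\theta)$ is the almost sure speed of $u^{*,l}$ and of the travelling waves obtained from it. Her constants depend on the distance from $\theta_c$. She left open whether $(R_0(u^{*,l}_t)\vee0)/t\to0$ for $\theta<\theta_c$, and hence whether the speed characterizes the critical value. Our main result answers this question, covers the critical point itself, and bounds the speed near $\theta_c$ by powers from both sides.

\begin{theorem}\label{main}
There are $\sigma>0$ and $C<\infty$ such that the following hold.
\begin{enumerate}
\item[a)] If $\theta<\theta_c$, then $B(\theta)=-\infty$, and $\PP_f(\tau>t)$ decays exponentially for every $f\in\SC$.
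\item[b)] If $\theta=\theta_c$, then $\EE|R_0(u^{*,l}_t)|\le Ct^{1-\sigma}$ for $t\ge1$. In particular $B(\theta_c)=0$.
\item[c)] If $\theta_c<\theta\le\theta_c+1$, then
\[
\sqrt\pi\,\big(\sqrt\theta-\sqrt{\theta_c}\big)\le B(\theta)\le C(\theta-\theta_c)^\sigma .
\]
The lower bound holds for all $\theta>\theta_c$.
\end{enumerate}
\end{theorem}

The exponent given by the proof is not expected to be optimal. We state two of the ingredients separately. The first also gives a short new proof that $B(\theta)>0$ for $\theta>\theta_c$.

\begin{proposition}\label{incr}
For $0<\theta_1<\theta_2$ we have $B(\theta_2)\ge\sqrt{\theta_1/\theta_2}\,B(\theta_1)+\sqrt\pi\,(\sqrt{\theta_2}-\sqrt{\theta_1})$.
\end{proposition}

\begin{proposition}\label{arm}
There are $\alpha\in(0,1]$ and $C<\infty$ such that $\PP_f(\tau>t)\le Ct^{-\alpha}\int f$ for all $\theta\le\theta_c$, $f\in\SC$ and $t\ge1$.
\end{proposition}

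For the nearest-neighbor contact process and planar oriented percolation, the characterization of the critical value by the edge speed goes back to Durrett and Griffeath \cite{D80,G81,DG83,D84}. Polynomial upper bounds at criticality, for the edge and for the survival probability, are due to Duminil-Copin, Tassion and Teixeira \cite{DTT}. These proofs use that open paths which cross must meet. Non-planar oriented lattice models are studied in \cite{HS}. For unoriented percolation on slabs, Duminil-Copin, Sidoravicius and Tassion \cite{DST} replace planarity by a modification of boundedly many edges near a minimal path.

For \eqref{spde} the cost of such a modification is not uniformly bounded, since lines of descent can be arbitrarily fast and densities arbitrarily high. We keep the idea of a minimal path, accept the loss of a small power of the scale, and recover this loss from Proposition~\ref{arm}. The path is found by ordering the population so that competition acts in one direction only, an idea used in a non-spatial setting in \cite{LPW}. Once crossing populations can be connected, we combine subadditivity of the edge, as in \cite{DTT}, with a block construction modeled on \cite[Section~9]{D84}. The proof of Proposition~\ref{arm} follows the strategy of Bezuidenhout and Grimmett \cite{BG}: it derives a finite-size condition for survival which is stable under lowering $\theta$.

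\begin{notation}\label{nota}
We write $\ip{f,g}=\int fg$, and $\preceq$ for stochastic domination. Constants $c,C>0$ may change from line to line. We use the following known facts.
\begin{enumerate}
\item Let $I$ be a finite union of open intervals and $f\ge0$ bounded with compact support. Equation \eqref{spde} in $I$, with zero boundary values and initial state $f\1_I$, has a solution with a unique law $\PP^I_f$. On bounded time intervals this law is equivalent to that of super-Brownian motion in $I$, that is, of the solution without the terms $\theta u-u^2$. The density is the stochastic exponential of a martingale with bracket $\int_0^t\ip{u_s,(\theta-u_s)^2}ds$ (Dawson's Girsanov theorem, see \cite[Section~IV.1]{P02} and \cite{MT94}). Hence supports are compact, and the relative entropy between the parameters $\theta$ and $\theta'$ on $[0,t]$ is $\frac12(\theta-\theta')^2\,\EE\int_0^t\ip{u_s,1}ds$.
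\item A solution has \emph{killing} $\beta\ge0$ if $-\beta u$ is added to the drift. If $u$ has killing $\beta$ and, given $u$, the solution $v$ has killing $\beta+2u$, then $u+v$ is a solution with killing $\beta$. Solutions increase stochastically in $f$, $\theta$, $I$ and decrease in $\beta$. In particular, the solution from $f+g$ is dominated by a sum of solutions from $f$ and from $g$. See \cite[Section~2.1]{MT94} and \cite[Section~5.3]{K18}.
\item If $u$ starts from $f$ with deterministic bounded continuous killing $\beta_s$, and $z$ starts from $g$ with killing $\beta_{t-s}$, then $\EE e^{-2\ip{u_t,g}}=\EE e^{-2\ip{f,z_t}}$. See \cite{HT04} and \cite[Corollary~5.1]{K18}.
\item Comparison of the total mass with Feller's diffusion gives
\begin{equation}\label{feller}
\PP_f(\tau\le t)\ge\exp\big(-2\theta\ip{f,1}/(1-e^{-\theta t})\big).
\end{equation}
\end{enumerate}
\end{notation}

\textit{Outline.} Section~\ref{s2} collects estimates and proves Proposition~\ref{incr}. Section~\ref{s3} proves Proposition~\ref{arm}. The substitute for planarity is Proposition~\ref{glue} in Section~\ref{s4}, and Theorem~\ref{main} is deduced in Section~\ref{s5}. The proofs of two technical lemmas are in the appendix.

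\section{Preliminary results}\label{s2}

Constants in this section are uniform for $\theta$ in bounded sets.

\subsection{Moments and right markers}

\begin{lemma}\label{mom}
For $p\ge1$, uniformly in $f\in\SC$, $t\ge1$ and $x\in\RR$, we have $\EE_f\sup_{[t,t+1]\times[x,x+1]}u^p\le C_p$. If $R_0(f)\le0$, then $\EE_fu_t(x)\le6e^{(4+\theta)t}/\sinh^2x$ for all $t,x>0$.
\end{lemma}

\begin{proof}
Let $Y_t=\ip{u_t,1/\cosh(\cdot-x)}$. Its drift is at most $(1+\theta)Y-Y^2/\pi$, and its bracket grows at rate at most $Y$. Hence $\frac d{dt}\EE Y^p\le C_p-c(\EE Y^p)^{1+1/p}$, so $\EE Y_t^p\le C_p$ for $t\ge1/2$, whatever $f$ and $x$ are. The first claim now follows in the usual way from the mild form of \eqref{spde} started at time $t-1/2$, Burkholder's inequality and Kolmogorov's criterion (cf.\ \cite{HT04,T96}). For the second, $\EE u$ is a subsolution of $\partial_tm=\partial_{xx}m+\theta m-m^2$ by Jensen's inequality. The stated bound is a supersolution on $(0,\infty)$ which is infinite at $0$.
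\end{proof}

The next proof uses a singular test function in the manner of Iscoe \cite{I88}.

\begin{lemma}\label{touch}
Let $0<r\le1$, $R_0(f)\le w-2r$, and let $S$ be a bounded stopping time. Then
\[
\PP_f\Big(\sup_{s\le S}R_0(u_s)>w\Big)\le Cr^{-4}\,\EE_f\int_0^S\ip{u_s,\1_{[w-2r,w-r]}}\,ds .
\]
\end{lemma}

\begin{proof}
Take $w=0$, $A=6+\theta$, and a smooth $\chi\in[0,1]$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For $\epsilon<r$ put $\psi(x)=A\chi(x/r)/x^2$ if $x\le-\epsilon$, and $\psi(x)=A/\epsilon^2$ otherwise. The kink at $-\epsilon$ is concave, so in the sense of distributions
\[
\psi''+\theta\psi-\psi^2+\lambda\1_{(0,\infty)}\le Cr^{-4}\1_{[-2r,-r]},\qquad \lambda=A^2\epsilon^{-4}-\theta A\epsilon^{-2}.
\]
Let $Y_t=\ip{u_t,\psi}+\lambda\int_0^t\ip{u_s,\1_{(0,\infty)}}ds$. By It\^o's formula, $\EE[1-e^{-2Y_S}]$ is bounded by the right hand side of the claim. Let $\epsilon\to0$.
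\end{proof}

Write $X_t=R_0(u_t^{*,l})$, and let $H_t$ be the corresponding increasing limit of $0\vee\sup_{s\le t}R_0(u_s)$. Their tail probabilities are the suprema of those under $\PP_f$, over $f\in\SC$ with $R_0(f)\le0$. The strong Markov property gives, with independent summands and $w,w'>0$,
\begin{equation}\label{sub}
X_{s+t}\preceq X_s+X'_t,\qquad H_{s+t}\preceq H_s+H_t',\qquad \PP(H_t>w+w')\le\PP(H_t>w)\PP(H_t>w').
\end{equation}
Lemmas~\ref{mom} and \ref{touch} yield
\begin{equation}\label{tail}
\PP(H_t>w)\le Ce^{(4+\theta)t-2w}.
\end{equation}
Lemma~\ref{touch} with $r=w/4$ and the heat kernel bound on $\EE u$ yield, for $R_0(f)\le0$ and $0<t,w\le1$,
\begin{equation}\label{short}
\PP_f(R_0(u_t)>w)\le Cw^{-4}e^{-w^2/(16t)}\ip{f,1}.
\end{equation}

\subsection{Occupied sites}

Let $b>0$ be small with $1/b\in\NN$. Put $\LL=b\ZZ$ and $\varphi(x)=(b-|x|)^+$. A state $f$ \emph{occupies} the site $x\in\LL$ if $f>\varphi(\cdot-x)$ on $[x-b,x+b]$. The set of occupied sites is $\zeta(f)$. A \emph{domain} is $\RR$ or a bounded open interval with endpoints in $\LL$. The next two lemmas are proved in the appendix, and the first of them fixes $b$.

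\begin{lemma}\label{seed}
If $b$ is small enough, then for all $f\in\SC$, $x\in\LL$ and $t\in[1,2]$,
\[
\PP_f^{(x-2,x+2)}(\zeta(u_t)\ne\emptyset)\ge c\,\big(1\wedge\ip{f,\1_{[x-1,x+1]}}\big).
\]
\end{lemma}

\begin{lemma}\label{coup}
Let $f\in\SC$. One filtered probability space carries, for all domains $I$, sites $x$ and integers $s\ge0$, solutions in $I$ denoted by $u^{f,I}$, started from $f$ at time $0$, and $u^{x,s,I}$, started from $\varphi(\cdot-x)$ at time $s$, with the following properties.
\begin{enumerate}
\item[a)] Each is Markov for the common filtration $(\SF_t)$. Given $\SF_s$, solutions already started in pairwise disjoint domains evolve independently.
\item[b)] They increase with $I$. If a solution in $I'\supset I$ occupies $x$ at time $s$, it dominates $u^{x,s,I}$ from then on.
\item[c)] If the initial state is supported in $I$, the solutions in $I$ and in $\RR$ agree as long as one of them stays at distance at least $1$ from $I^c$.
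\item[d)] Under $\PP_f^I$, any two events of the forms $\{u_t\not\equiv0\}$, $\{$the support leaves $[-w,w]$ by time $t\}$, $\{\zeta(u_t)\cap J\ne\emptyset\}$ are positively correlated.
\end{enumerate}
\end{lemma}

Independence of the solutions in the unit intervals shows that $X_t$ has an exponential lower tail. So $X_t$ is integrable.

\begin{lemma}\label{occ}
There are $c_0\in(0,1)$ and $C_1\in\NN$ with the following properties.
\begin{enumerate}
\item[a)] Let $u\le u'$ be solutions from Lemma~\ref{coup} in domains $I,I'$, where $I'$ contains the $3$-neighborhood of $I$. Given $\SF_s$, the event $\{u_{s+1}\equiv0$ or $\zeta(u'_{s+1})\neq\emptyset\}$ has probability at least $c_0$. The conditional probability that $u_{s+C_1n}\not\equiv0$ while $\zeta(u'_t)\ne\emptyset$ for fewer than $n$ integers $t\in(s,s+C_1n]$ is at most $e^{-n}$.
\item[b)] For $w\in\LL$, $w\ge5$, and $t\in\NN$,
\[
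\PP_\varphi\big(\zeta(u_s)\cap[w-4,w]\ne\emptyset\text{ for some integer }s\le t+2\big)\ge c_0\,\PP_\varphi\Big(\sup_{s\le t}R_0(u_s)>w\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) If $\ip{u_s,1}\le1$, use \eqref{feller}. Otherwise the intervals $[2j-1,2j+1]$ with $j$ of one parity carry mass at least $1/2$. The corresponding domains $(2j-2,2j+2)$ are disjoint, and Lemma~\ref{seed} applies independently in those that carry mass. The second statement follows by comparison with a binomial variable.

b) Let $p$ be the left hand side and $S_1$ the first integer time at which a site of $[w-4,w]$ is occupied. Put $m_s=\ip{u_s,\1_{[w-2,w-1]}}$ and $S_2=\inf\{s:m_s\ge1\}$. Lemma~\ref{seed} gives $\PP(S_2\le t)\le Cp$ and
\[
c\int_0^t\EE[m_s\wedge1;S_1>s]\,ds\le\int_0^t\PP(s<S_1\le s+2)\,ds\le2p .
\]
Apply Lemma~\ref{touch} with $r=1$ and $S=S_1\wedge S_2\wedge t$.
\end{proof}

\subsection{A criterion for survival}

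\begin{lemma}\label{peierls}
There is $\eta_0>0$ with the following property. Let $H>0$, and let $I_i$, $i\in\ZZ$, be domains with $I_i\cap I_{i'}=\emptyset$ for $|i-i'|\ge20$. Let $\SG_{i,j}$ be non-empty increasing sets of non-zero states. If
\[
\PP_f^{I_i}(u_H\in\SG_{i-1,j+1}\cap\SG_{i+1,j+1})\ge1-\eta_0\quad\text{for all } i\in\ZZ,\ j\ge0,\ f\in\SG_{i,j},
\]
then $\theta\ge\theta_c$.
\end{lemma}

\begin{proof}
Start a solution on $\RR$ in $\SG_{0,0}$. Call $(i,j)$ closed if $u_{jH}\in\SG_{i,j}$ but $u_{(j+1)H}\notin\SG_{i-1,j+1}\cap\SG_{i+1,j+1}$. By Lemma~\ref{coup}a),b) and the Markov property, any $k$ given pairs are all closed with probability at most $\eta_0^{k/20}$. For small $\eta_0$, the contour argument of \cite[Section~10]{D84} gives an infinite oriented path of pairs that are not closed, starting at $(0,0)$, with positive probability. On this event $u$ survives.
\end{proof}

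\subsection{Proof of Proposition~\ref{incr}}

We apply the duality computation to two equations with different diffusion constants. Put $r=\sqrt{\theta_1/\theta_2}$. Let $u$ solve \eqref{spde} with $\theta=\theta_2$, and let $v$ be an independent solution of
\[
\partial_tv=r^3\partial_{xx}v+r\theta_2v-v^2+\sqrt v\,\dot W .
\]
Then $r\,v(rt,r^2x)$ solves \eqref{spde} with parameter $\theta_1$. So the half-line marker $X'_t$ of the equation for $v$ has speed $rB(\theta_1)$. Put $A=1-r^3$ and $A'=(1-r)\theta_2$. Since $AA'\ge(1-r)^2\theta_2$, it suffices to show
\begin{equation}\label{gain}
\EE X_t-\EE X'_t\ge t\sqrt{\pi AA'} .
\end{equation}

Start $u$ and $v$ from $f,g\in\SC$ with $R_0(f)\le0\le L_0(g)$. Fix a smooth compactly supported $\chi\in[0,1]$ with $\chi=1$ on $[-1,1]$. For $K\in\NN$ set
\[
F_s(x)=\ip{u_s,v_{t-s}(\cdot-x)},\qquad\Psi(s)=\EE\int\chi(x/K)\big(1-e^{-2F_s(x)}\big)dx .
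\]
First replace $F_s$ by $F=F_s*k$, where $k$ is a smooth even mollifier. It\^o's formula in each of the two time variables (cf.\ \cite[Lemma~4.4.10]{EK}) gives
\[
\Psi(t)-\Psi(0)=\int_0^t\EE\int\chi(x/K)\,2e^{-2F}\,(AF''+A'F-\mathcal E)\,dx\,ds .
\]
Here, writing $u=u_s$ and $v=v_{t-s}(\cdot-x)$,
\[
\mathcal E=\ip{u^2,k*v}+\ip{u,(k*v)^2}-\ip{v^2,k*u}-\ip{v,(k*u)^2}.
\]
By continuity and moment bounds, the contribution of $\mathcal E$ vanishes as $k\to\delta_0$. For the other terms, with $G(z)=\int_0^z\sqrt y\,e^{-2y}dy$,
\begin{align*}
2e^{-2F}(AF''+A'F)&=A(1-e^{-2F})''+\big(4A(F')^2+2A'F\big)e^{-2F}\\
&\ge A(1-e^{-2F})''+4\sqrt{2AA'}\,|G(F)'| ,
\end{align*}
as in the Modica--Mortola bound for the energy of an interface. Integrate by parts and remove the mollifier to obtain
\begin{equation}\label{mm}
\Psi(t)-\Psi(0)\ge4\sqrt{2AA'}\int_0^t\EE\big[G(F_s(-K))-G(F_s(K))\big]ds-Ct/K .
\end{equation}

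Let $f$ and $g$ increase to infinity on their open half-lines, and then let $K\to\infty$. The left hand side becomes $\int\chi(x/K)(\PP(X_t>x)-\PP(X_t'>x))dx$ and then $\EE X_t-\EE X'_t$. Fix $0<s<t$. We have $\PP(F_s(K)>0)\le\PP(X_s>K/2)+\PP(X'_{t-s}>K/2)\to0$. Once $f\ge1$ on $[-K,-1]$ and $g\ge1$ on $[1,K]$, restriction of both solutions to unit intervals shows that $F_s(-K)$ dominates a sum of $K-2$ i.i.d.\ non-negative variables with positive mean. So the expectation in \eqref{mm} tends to $G(\infty)=\sqrt\pi/(4\sqrt2)$. This proves \eqref{gain}. \qed

\section{Proof of Proposition~\ref{arm}}\label{s3}

In this section $\theta=\theta_c$ unless stated otherwise, and occupied sites are only inspected at integer times. Write $u^I=u^{0,0,I}$, $u=u^\RR$, and
\begin{gather*}
\rho(t)=\PP(u_t\not\equiv0),\qquad \rb(n)=\frac1n\sum_{k=0}^{n-1}\rho(k),\\
r_t=\max\zeta(u_t),\qquad D_t=\sup\{|x|:u_s(x)>0\text{ for some real }s\le t\},
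\end{gather*}
with $\max\emptyset=-\infty$. The function $\rb$ is non-increasing and $\rb(n)\ge\rho(n)\vee1/n$. We will derive a contradiction from the assumption
\begin{equation}\label{slow}
\sup_n n^\delta\rb(n)=\infty\quad\text{for every }\delta>0 .
\end{equation}

\subsection{Idea of proof}

Under \eqref{slow}, $\rho$ is almost constant over most ranges of scales. A population that lives for time $n$ offers about $n$ occupied sites at different times, and the number of these with long-lived descendants is then concentrated. So we may pick an occupied site at a typical time and treat its descendants as conditioned to survive, at small cost. Iterating embeds a controlled random walk in the population. We show that this walk can move as far as the whole support does, then confine it, then give it a drift. This leads to Lemma~\ref{peierls} at a parameter below $\theta_c$.

\subsection{Trials}

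A sequence of $n$ \emph{trials} consists of finite integer stopping times $s_1<\dots<s_n$ and $\SF_{s_i}$-measurable sites $x_i$. The \emph{child} of trial $i$ is $v^i=u^{x_i,s_i,\RR}$. We take trials at sites occupied by a given solution before a deadline, and call them \emph{real}. If too few are found, we complete the sequence with dummy trials at the site $0$, at the times following the deadline. The \emph{standard trials after $s$} use the first $n$ times in $(s,s+C_1n]$ with an occupied site, and the rightmost such site. By Lemma~\ref{occ}a) they are all real if the solution lives until the deadline, up to conditional probability $e^{-n}$.

Put $\eta(n)=(2\rb(n)/\rho(n)-2)^{1/2}$. The next lemma holds for every $\theta$.

\begin{lemma}\label{trial}
a) Let $G_i$ be determined by $\SF_{s_i}$ and the path of $v^i$, with $\PP(G_i\mid\SF_{s_i})\ge p>0$. Then $\PP(\bigcup_iG_i\mid\SF_{s_1})\ge p/(p+2\rb(n))$.

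b) Let $E\in\SF_{s_1}$, and let $G_i\subset E\cap\{v^i_{s_i+n}\not\equiv0\}$ be arbitrary events. Then
\[
\PP\Big(\bigcup_iG_i\Big)\ge\frac1{n\rho(n)}\sum_i\PP(G_i)-\eta(n)\PP(E).
\]
\end{lemma}

\begin{proof}
Condition on $\SF_{s_1}$. For $i<j$, the event $E_{ij}=\{v^i_{s_i+j-i}\not\equiv0\}$ belongs to $\SF_{s_j}$.

a) Let $p_i=\PP(G_i\mid\SF_{s_i})$ and $Z=\sum\1_{G_i}/p_i$, so $\EE Z=n$. Since zero is absorbing, $G_i\cup E_{ij}\in\SF_{s_j}$. Hence $\EE[\1_{G_i\cap G_j}/(p_ip_j)]\le1+\rho(j-i)/p$, and this also holds for $i=j$. Thus $\EE Z^2\le n^2(1+2\rb(n)/p)$, and the Cauchy--Schwarz inequality gives the claim.

b) Let $Z$ count the $i$ with $v^i_{s_i+n}\not\equiv0$. Then $\EE Z=n\rho(n)$ and
\[
\operatorname{Var}Z\le\rho(n)\sum_{i,j}\big(\rho(|i-j|)-\rho(n)\big)\le(n\rho(n)\eta(n))^2 .
\]
Now use $\sum_i\1_{G_i}\le n\rho(n)\1_{\bigcup G_i}+|Z-n\rho(n)|\1_E$.
\end{proof}

A \emph{rule} in the domain $I$ is a sequence of $n$ trials which is chosen from the path of $u^I$ alone and has $s_1>n$. Its \emph{step law} is the sub-probability measure
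\[
\mathcal K(x,s)=\frac1{n\rho(n)}\sum_i\PP(\text{trial $i$ is real},\ x_i=x,\ s_i=s).
\]
Let $A$ be an increasing set of paths, where a solution is set to zero before it starts. For a domain $I^*$ put $V(x,s)=\PP(u^{x,s,I^*}\in A,\ u^{x,s,I^*}_{s+n}\not\equiv0)/\rho(n)$. Suppose $x+I\subset I^*$, and apply the translated rule to $u^{x,s,x+I}$. Lemma~\ref{trial}b), with $E$ the event that this solution lives for time $n$, and Lemma~\ref{coup}b) give
\[
V(x,s)\ge\sum_{x',s'}\mathcal K(x',s')V(x+x',s+s')-\eta(n).
\]
The same holds for the mirror image of the rule. Consider a walk $(\xi_k,S_k)$ whose every step uses $\mathcal K$, its mirror image or their average, and which is killed with the missing mass. Let $\nu\le k$ be a stopping time such that $\xi_j+I\subset I^*$ for $j<\nu$. Iteration gives
\begin{equation}\label{walk}
V(\xi_0,S_0)\ge\EE[V(\xi_\nu,S_\nu);\text{ not killed}]-k\eta(n).
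\end{equation}

Call $T\in\NN$ \emph{$\delta$-flat} if $T\ge\delta^{-2}$ and $\rb(\lceil\delta T\rceil)\le(1+\delta)\rho(T)$. When such a $T$ is given we write $\rho=\rho(T)$, and $o(1)$ refers to $\delta\to0$ with the other parameters fixed. For $\delta T\le n\le T$, both $\rho(n)$ and $\rb(n)$ lie in $[\rho,(1+\delta)\rho]$, and $\eta(n)=o(1)$. Also $\rho\ge1/(2T)$.

Call an integer $t\ge4$ \emph{regular} if $\rho(t)\ge(1-c_0/2)\rho(t/4)$. By Lemma~\ref{occ}a), $\PP(\zeta(u_s)\ne\emptyset)\ge\rho(s)-(1-c_0)\rho(s-1)$. So by symmetry, for regular $t$,
\begin{equation}\label{reg}
\PP(r_s\ge0)\ge c_0\rho(t)/4\quad\text{and}\quad\rho(s)\le2\rho(t)\qquad\text{for }t/2\le s\le t .
\end{equation}

\subsection{Displacement at flat times}

\begin{lemma}\label{double}
There is $q\in(0,1)$ such that for every $a\in(0,1)$ there are $\epsilon\in(0,1/2)$ and $\delta>0$ with the following property. Let $T$ be $\delta$-flat and $\ell>0$, and suppose $\PP(r_t\ge\ell)\ge a\rho$ for all $t\in[\epsilon T,2\epsilon T]$. Then $\PP(r_t\ge2\ell)\ge q\rho(t)$ for all regular $t\ge T$.
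\end{lemma}

\begin{proof}
Let $n=\lfloor a\epsilon T/5\rfloor$. Define a rule in $\RR$ by taking the times $t\in(\epsilon T,2\epsilon T]$ with $r_t\ge\ell$, followed by the standard trials after $2\epsilon T$, always at the rightmost site, and keeping the first $n$. Its step law has mass $1-o(1)$. The number of times of the first kind has mean at least $(a-o(1))\epsilon T\rho$, is at most $\epsilon T+1$, and vanishes unless $u$ lives until $\epsilon T$. So it is at least $n$ with probability at least $a\rho/2$, and the step law gives mass at least $a/3$ to displacements of at least $\ell$.

Run the walk from $(0,0)$ with the symmetrized step law. Choose $k=k(a)$ so that, for small $\delta$, with probability at least $0.9$ it makes $k$ steps, two of which have length at least $\ell$. The first two such steps are positive with probability $1/4$, and the sum of the others is symmetric. Hence $\PP(\xi_k\ge2\ell,\text{ not killed})\ge1/10$. Choose $\epsilon$ with $k(2+C_1)\epsilon\le1/8$, so that $S_k\le T/8$. Then \eqref{walk} and \eqref{reg} give
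\[
\PP(r_s\ge2\ell)\ge c_0\rho/50\qquad\text{for }T/4<s\le T/2 .
\]

Let $t\ge T$ be regular. Let $Z$ count the $s\in(T/4,T/2]$ such that $r_s\ge2\ell$ and $u^{r_s,s,\RR}$ occupies a site of $[r_s,\infty)$ at time $t$. By \eqref{reg},
\[
\EE Z\ge cT\rho\,\rho(t),\qquad\EE Z^2\le2\sum_{s\le s'}\rho(s)\rho(s'-s)\rho(t-s')\le CT^2\rho^2\rho(t),
\]
with $c,C$ independent of $a$. Hence $\PP(r_t\ge2\ell)\ge\PP(Z>0)\ge q\rho(t)$.
\end{proof}

Put $\kappa=q^2/10$, and measure the range of the support by
\[
\Lambda(t)=\min\{w\in\NN:\PP(D_t>w)\le\kappa\rb(t)\}.
\]
This function is non-decreasing, and $\Lambda(t)\le Ct$ by \eqref{tail}. It also tends to infinity. Indeed, $\PP(D_1>w)>0$ for all $w$, which suffices if $\rho(\infty)=0$. If $\rho(\infty)>0$, a surviving solution occupies sites at infinitely many times, so $D_\infty=\infty$ almost surely on survival by the conditional Borel--Cantelli lemma.

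The range could be due to brief excursions which are invisible at typical times. The next lemma converts such excursions into a lasting displacement. Let
\[
\pi_s(d)=\PP(u_s\not\equiv0\text{ or }D_s>d),\qquad c_1=c_0\kappa/(c_0\kappa+4).
\]
Note that $\pi_s(0)=1$. Fix a power of two $s_*$ with $\Lambda(s_*)\ge100$ and $e^{-s_*}\le c_1/8$.

\begin{lemma}\label{convert}
There is $a>0$ such that for every $\epsilon\in(0,1/2)$ there is $\delta>0$ with the following property. Let $T$ be $\delta$-flat, $s_*\le s\le\delta T$ and $w=\Lambda(s)$, and suppose
\begin{equation}\label{energy}
\frac sw\sum_{d=0}^{w-1}\pi_s(d)^2\le\delta T\rho^2 .
\end{equation}
Then $\PP(r_t\ge w/10)\ge a\rho$ for all $t\in[\epsilon T,2\epsilon T]$.
\end{lemma}

\begin{proof}
Let $J=\lfloor w/40\rfloor$. For $j\in\ZZ/J\ZZ$, let $\LL_j$ be the set of sites $y$ with $|y|\ge w/10$ and $y\in[20j,20j+4]+20J\ZZ$. If $j,j'$ have cyclic distance $d\ge1$, then $\LL_j$ and $\LL_{j'}$ are at least $16d$ apart. By symmetry and the definition of $\Lambda$, a child travels further than $w-1$ in a prescribed direction within time $s$ with probability at least $\kappa\rb(s)/2$. Apply Lemma~\ref{occ}b) in the direction away from the origin. It shows that a child started anywhere occupies a site of $\LL_j$ within time $s+2$ with probability at least $c_0\kappa\rb(s)/2$.

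Fill $(\epsilon T/4,\epsilon T/2]$ with $m\ge c\epsilon T/s$ consecutive blocks of length $l=(C_1+3)s$. Let $E_{ij}$ be the event that $u$ occupies a site of $\LL_j$ during block $i$. Lemma~\ref{trial}a), for $s$ standard trials after the start of the block, gives
\[
\PP(E_{ij})\ge(c_1-\delta-2e^{-s})\rho\ge c_1\rho/2 .
\]
On $E_{ij}$, start a child at the first such time, from the leftmost such site $y$. Let $G_{ij}\subset E_{ij}$ be the event that at time $t$ this child occupies a site on the same side of $0$ as $y$ and at least as far out. By \eqref{reg}, $Z=\sum\1_{G_{ij}}$ has mean at least $cmJ\rho^2$.

If $i'\ge i+2$, the Markov property gives $\PP(G_{ij}\cap G_{i'j'})\le4\rho^2\rho((i'-i-1)l)$. Since $\sum_{k=1}^m\rho(kl)\le m\rb(ml)\le2m\rho$, such pairs contribute at most $Cm^2J^2\rho^3$ to $\EE Z^2$.

Let $|i-i'|\le1$, and let $j,j'$ have cyclic distance $d\ge1$. Restrict the two children to the disjoint intervals of radius $8d$ around their starting sites. On $G_{ij}\cap G_{i'j'}$, each restricted child lives for time $s$ or travels further than $d$ within time $s$. By Lemma~\ref{coup}c), each of these events has probability $\pi_s(d)$ given the past at its starting time. Given the past at the later starting time, the two are independent. Summing over the two possible orders gives $\PP(G_{ij}\cap G_{i'j'})\le4\rho\,\pi_s(d)^2$. This bound is trivial for $d=0$. By \eqref{energy}, these pairs contribute at most
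\[
CmJ\rho\cdot w\delta T\rho^2/s\le C(\delta/\epsilon)m^2J^2\rho^3 .
\]
Thus $\PP(Z>0)\ge c\rho$ with $c$ independent of $\epsilon$. Symmetry completes the proof.
\end{proof}

\begin{lemma}\label{mobile}
Assume \eqref{slow}. There is $c_2>0$ such that for every $\delta>0$ some $\delta$-flat $T\ge s_*$ satisfies
\begin{equation}\label{mob}
\PP\big(r_t\ge c_2\Lambda(T)\big)\ge q\rho(T)\qquad\text{for }T/8\le t\le T .
\end{equation}
\end{lemma}

\begin{proof}
Take $a\le q$ as in Lemma~\ref{convert}, and then $\epsilon$ and $\delta_1$ for which Lemmas~\ref{double} and \ref{convert} both hold. Decrease $\delta_1$ so that all $t\in[\epsilon T',T']$ are regular when $T'$ is $\delta_1$-flat. Let $K\ge\max(8,2/\delta_1,1/\epsilon)$ be a power of two, and define $\gamma$ by $K^\gamma=2^{1/4}$. Below, $J_0$ is a large constant, $\delta_2$ is arbitrarily small, and $T$ is chosen last.

By \eqref{slow} and $\Lambda(t)\le Ct$, the function $\rb(t)t^{2\delta_2}\Lambda(t)^{-\delta_2}$ is unbounded along powers of two. Let $2T$ be a large power of two at which it sets a record. Since $\rb$ and $\Lambda$ are monotone, all powers of two $s\le2T$ satisfy
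\begin{equation}\label{record}
\rb(s)\le(2T/s)^{2\delta_2}\rb(2T),\qquad\Lambda(2T)\le(2T/s)^2\Lambda(s).
\end{equation}
We always have $\rho(t)\ge2\rb(2t)-\rb(t)$. So $T$ is as flat as we wish if $\delta_2$ is small. Put $t_j=T/K^j$, and call $j$ \emph{good} if $\rb(2t_{j+1})\le(1+\delta_1/4)\rb(2t_j)$. If $j$ is good and $t_j$ is large, then $t_j$ is $\delta_1$-flat for the same reason. For small $\delta_2$, \eqref{record} shows that at most $J/10$ of the indices $0\le j<J$ are not good, whenever $t_J\ge1$.

Let $s$ maximize $\Lambda(s)s^{-\gamma}$ over the powers of two in $[s_*,t_{J_0}]$. Put $w=\Lambda(s)$ and define $J\ge J_0$ by $t_{J+1}<s\le t_J$. Choose a good $j_0\in[J/2,3J/4]$. Then $t_{j_0}\ge T^{1/4}$.

We check \eqref{energy} at the time $t_{j_0}$. For $1\le d<w$ let $s'=s(d/w)^{1/\gamma}$. If $s'\ge s_*$, the largest power of two $s''\le s'$ has $\Lambda(s'')\le d$, so $\pi_s(d)\le\pi_{s''}(d)\le2\rb(s'')$. If $s'<s_*$, use $\pi_s(d)\le1\le s_*\rb(s_*)$. In both cases \eqref{record} gives $\pi_s(d)\le C(T/s')^{2\delta_2}\rho(T)$. Moreover $\pi_s(0)\le C\pi_s(1)$. For $\delta_2\le\gamma/8$ it follows that
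\[
\frac sw\sum_{d=0}^{w-1}\pi_s(d)^2\le CsK^{4\delta_2(J+1)}\rho(T)^2\le CK^{4\delta_2(J+1)-J/4}\,t_{j_0}\,\rho(t_{j_0})^2 .
\]
So the hypotheses of Lemma~\ref{convert} hold at $t_{j_0}$ if $J_0$ is large and $\delta_2$ small.

Apply Lemma~\ref{convert} at $t_{j_0}$, and then Lemma~\ref{double} at $t_{j_0}$ and successively at each $t_j$ with $1\le j<j_0$ good. There are at least $(J+1)/4$ such $j$. We obtain $\PP(r_t\ge\ell)\ge q\rho(t)$ for all regular $t\ge t_1$, where
\[
5\ell=2^{(J+1)/4}w\ge(T/s)^\gamma\Lambda(s)\ge\Lambda(t_{J_0})\ge\tfrac14K^{-2J_0}\Lambda(T).
\]
All $t\in[T/8,T]$ are regular if $T$ is flat enough, and \eqref{mob} follows.
\end{proof}

\subsection{Confinement and drift}

Let $T$ be as in Lemma~\ref{mobile}. Put $\Lambda=\Lambda(T)$, $\ell=c_2\Lambda$ and $I_m=(-3m\Lambda,3m\Lambda)$.

\begin{lemma}\label{confine}
For fixed $m\in\NN$ we have $\PP(u_T^{I_m}\not\equiv0)\ge(1-2^{-m}-o(1))\rho$.
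\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$ and let $n'=\lfloor\epsilon T\rfloor$. We first show
\begin{equation}\label{early}
p:=\PP(D_{n'}>2\Lambda)\le C\epsilon\rho .
\end{equation}
Place $k\ge c/\epsilon$ blocks of length $(C_1+2)n'$ in $(T/2,T]$, and make $n'$ standard trials after the start of each. If the child of a real trial travels further than $2\Lambda$ within time $n'$, then $D_T>\Lambda$. Hence by Lemma~\ref{trial}a),
\[
\rho/2\le\PP(u_T\not\equiv0,\ D_T\le\Lambda)\le2\rho\Big(1-\frac p{p+4\rho}\Big)^k+ke^{-n'},
\]
which implies \eqref{early}.

Let $n=\lfloor n'/(C_1+1)\rfloor$. Split $\{u_n\not\equiv0\}$ into the event $E_1$ on which $\PP(D_T\le\Lambda\mid\SF_n)\ge1/2$ and the remainder $E_2$. Then $\PP(E_2)\le2\PP(D_T>\Lambda)\le\rho/2$. By Lemma~\ref{coup}c),d),
\[
\PP(u^{I_1}_T\equiv0\mid\SF_n)\,\PP(D_T\le\Lambda\mid\SF_n)\le\PP(u_T\equiv0\mid\SF_n).
\]
So $\PP(E_1,\,u_T^{I_1}\equiv0)\le2(\rho(n)-\rho)=o(1)\rho$.

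Put $V_m=\PP(u^{I_m}_T\not\equiv0)/\rho\le1$ and $V_0=0$. On $E_2$, make $n$ standard trials after $n$. Suppose a real trial has $D_{s_i}\le2\Lambda$, and its child restricted to $x_i+I_{m-1}$ lives for time $T$. Then $u^{I_m}_T\not\equiv0$. Lemma~\ref{trial}b) and \eqref{early} therefore give
\[
\rho V_m\ge\PP(E_1)+V_{m-1}\PP(E_2)-(C\epsilon+o(1))\rho .
\]
As $\PP(E_1)+\PP(E_2)\ge\rho$, we get $1-V_m\le(1-V_{m-1})/2+C\epsilon+o(1)$. Iterate, and recall that $\epsilon$ is arbitrary.
\end{proof}

\begin{lemma}\label{drift}
There is $c_3\in(0,1)$ such that for fixed $m\in\NN$ and small $\delta$ there is a rule in $I_{m+1}$, with $n=\lfloor\kappa T/(20C_1)\rfloor$ trials, whose step law has mass at least $1-2^{-m}-o(1)$, durations in $(T/4,T]$ and mean displacement at least $c_3\Lambda$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{wide}
\PP\big(\operatorname{diam}\zeta(u_t^{I_{m+1}})\ge\ell\big)\ge\kappa\rho\qquad\text{for }T/4<t\le T/2 .
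\end{equation}
Let $n'=\lfloor T/(8C_1+8)\rfloor$, and write $\PP'$ for conditioning on $\SF_{n'}$. Let $y$ be a median of $r_t$ under $\PP'(\,\cdot\mid\zeta(u_t)\ne\emptyset)$. Let $A$ be the event that $\zeta(u_t)$ contains a site at distance at least $\ell$ from $y$. Each of $(-\infty,y]$ and $[y,\infty)$ contains an occupied site with $\PP'$-probability at least $\PP'(A)/2$. The same is true for at least one of $(-\infty,y-\ell]$ and $[y+\ell,\infty)$. Lemma~\ref{coup}d) gives $\PP'(\operatorname{diam}\zeta(u_t)\ge\ell)\ge\PP'(A)^2/4$.

Make $n'$ standard trials after $n'$. By \eqref{mob}, with probability at least $q\rho$ a given child occupies at time $t$ a site at least $\ell$ further from $y$ than its starting site. Lemma~\ref{trial}b) gives $\PP(A)\ge(q-o(1))\rho$. Since $A\subset\{u_{n'}\not\equiv0\}$, the Cauchy--Schwarz inequality yields $\PP(\operatorname{diam}\zeta(u_t)\ge\ell)\ge(q^2/4-o(1))\rho$. Subtracting $\PP(D_T>\Lambda)\le(1+\delta)\kappa\rho$ proves \eqref{wide}.

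As trial times for $u^{I_{m+1}}$, take the $t\in(T/4,T/2]$ at which the event in \eqref{wide} occurs, followed by the $t\in(T/2,T]$ with an occupied site, and keep the first $n$. Use the rightmost site. Lemmas~\ref{confine} and \ref{occ}a) give the bound on the mass. By \eqref{wide} and the counting argument of Lemma~\ref{double}, all $n$ times are of the first kind with probability at least $\kappa\rho/2$. The trial times are invariant under reflection. So the mean displacement equals
\[
\frac1{2n\rho(n)}\sum_i\EE\big[\operatorname{diam}\zeta(u^{I_{m+1}}_{s_i});\text{ trial $i$ is real}\big]\ge\kappa\ell/5 .\qedhere
\]
\end{proof}

\subsection{Conclusion}

Assume \eqref{slow} and fix a small $\eta>0$. Take $m$ large and then $\delta$ small. With the rule of Lemma~\ref{drift}, put $L=m^3\Lambda$, $k_0=\lceil6m^3/c_3\rceil$, $H=(k_0+3)T$ and $I^*=(-10L,10L)$. Then $\eta(n)<\eta$. We claim that for $|x|\le L$, $0<s\le2T$ and $z=\pm2L$,
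\begin{equation}\label{fs}
\PP\big(u^{x,s,I^*}\text{ occupies a site of }[z-L,z+L]\text{ at $n$ or more times in }(H,H+2T]\big)>(1-\eta)\rho(n).
\end{equation}

To see this, run the walk from $(x,s)$, using the rule to the left of $z$ and its mirror image otherwise. Normalize the step law for the moment. Steps have length at most $6m\Lambda$ and drift at least $c_3\Lambda$ towards $z$. Let $\Delta_k=|\xi_k-z|$ and $\lambda=c_3/(72m^2\Lambda)$. If $\Delta_k\ge6m\Lambda$, the next step multiplies $e^{\lambda\Delta_k}$ by at most $1-\lambda c_3\Lambda/2$ in the mean. Otherwise $e^{\lambda\Delta_{k+1}}\le3$. Hence
\[
\EE e^{\lambda\Delta_k}\le e^{\lambda(3L-kc_3\Lambda/2)}+3k,\qquad\text{where }\lambda L=c_3m/72 .
\]
The first $\nu$ with $S_\nu\ge H$ satisfies $k_0\le\nu\le4k_0+12$ and $S_\nu<H+T$. Except with probability $Cm^6e^{-cm}$, we thus have $\Delta_k\le6L$ for all $k\le\nu$ and $\Delta_\nu\le L/2$. Killing has probability at most $Cm^32^{-m}+o(1)$. Take for $A$ the event in \eqref{fs}. If $\Delta_\nu\le L/2$, then $V(\xi_\nu,S_\nu)\ge1-2^{-m}-o(1)$ by Lemmas~\ref{confine} and \ref{occ}a). So \eqref{fs} follows from \eqref{walk}, with the walk also stopped when $\Delta_k>6L$.

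Together with $\eta(n)<\eta$, \eqref{fs} is a finite list of strict inequalities about bounded time intervals. By Notation~\ref{nota}.1 they remain true at some $\theta<\theta_c$, which we now fix. Let $\SG_i$ be the set of states from which, with probability at least $1-\sqrt\eta$, the solution in $2iL+(-20L,20L)$ occupies a site of $2iL+[-L,L]$ at $n$ or more times in $(0,2T]$.

Let $v=u^{x,s,I^*}$ be as in \eqref{fs}. Then $\PP(v_H\not\equiv0)\le\rho(n)$. If $v_H\notin\SG_{\pm1}$, the event in \eqref{fs} for $z=\pm2L$ fails with conditional probability at least $\sqrt\eta$. Hence $\PP(0\not\equiv v_H\notin\SG_{\pm1})\le\sqrt\eta\,\rho(n)$, and
\[
\PP(v_H\in\SG_{-1}\cap\SG_1)\ge(1-3\sqrt\eta)\rho(n).
\]
For $f\in\SG_0$, use as trials the first $n$ occupations in the definition of $\SG_0$. Lemma~\ref{trial}b) gives $\PP_f^{(-20L,20L)}(u_H\in\SG_{-1}\cap\SG_1)\ge1-5\sqrt\eta$. For small $\eta$, Lemma~\ref{peierls} gives $\theta\ge\theta_c$, a contradiction.

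Thus \eqref{slow} is false, and $\rho(t)\le Ct^{-2\alpha}$ at $\theta_c$ for some $\alpha\in(0,1]$. Let $z$ be the solution started from a constant $N$, and put $Y=\ip{\varphi,z_t}$. By duality $\EE[Y\wedge1]\le C\rho(t)$, and $\EE Y^2\le C$ by Lemma~\ref{mom}. So $\EE z_t(0)=C\,\EE Y\le Ct^{-\alpha}$, uniformly in $N$. By duality again, $\EE_f[1-e^{-2N\ip{u_t,1}}]\le2\ip{f,1}\EE z_t(0)$. Let $N\to\infty$ and use monotonicity in $\theta$. \qed

\section{Crossing populations}\label{s4}

Suppose one population travels from left to right, while a second one is likely to travel from right to left and hit a target $g$. The next result says that the first population then hits $g$ as well.

\begin{proposition}\label{glue}
Let $T\in\NN$ be large enough and $\theta\le\theta_c$. Let $y\in\RR$ and $f,f',g\in\SC$ satisfy
\[
\operatorname{supp}f\subset[-T^2,0],\qquad L_0(f')\ge\sqrt T,\qquad\operatorname{supp}g\subset[-T^2,T^2],\qquad R_0(g)\le y-\sqrt T .
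\]
Then
\[
\EE_f\big[\1_{\{R_0(u_T)>y\}}e^{-2\ip{u_T,g}}\big]\le\EE_{f'}\big[e^{-2\ip{u_T,g}}\big]+T^{-\alpha/8}.
\]
\end{proposition}

\subsection{Idea of proof}

We explore the descendants of $f$ depth first and stop as soon as one line of descent ends beyond $y$. A small amount of unexplored mass is then left all along this line. The dual process from $g$ must cross the line to reach $f'$. If much of it crosses, it meets the unexplored mass, and $f$ is connected to $g$. If little crosses, that part dies before time $0$ by Proposition~\ref{arm}.

Put $N=\lfloor T^{\alpha/48}\rfloor$ and $t_k=1+kN^{-3}$, and define $n$ by $t_n=T$. By Lemma~\ref{mom}, solutions started from $f$ or $g$ have expected mass at most $CT^2$ at all times in $[1,T]$.

\subsection{An ordered tree}

The \emph{pieces} of $F\in\SC$ are the non-zero functions $F\cdot(1-N|\cdot-x|)^+$, $x\in N^{-1}\ZZ$, listed from left to right. They sum to $F$, and we call $x$ the location of the piece.

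Run a solution from $f$ until time $1$. The pieces of $u_1$ are the nodes of generation $0$. Given the ordered list of nodes of generation $k<n$, let them evolve one after the other over $[t_k,t_{k+1}]$, each with killing equal to twice the sum of the evolutions before it in the list. If a node ends in the state $F\not\equiv0$, call
\[
h=\big(1\wedge N^{-4}/\ip{F,1}\big)F
\]
its \emph{reserve}. Its offspring are the pieces of $F-h$, followed by the pieces of $h$. The latter are called reserve nodes. Generation $k+1$ is ordered lexicographically. The tree is finite, and by Notation~\ref{nota}.2 the sum $u$ of all evolutions has law $\PP_f$.

There is a constant $m=m(\alpha)$ such that, with probability $1-O(1/T)$:
\begin{enumerate}
\item[(i)] $u\le N$ on $[1,T]\times\RR$, and $R_0(u_1)\le T^{1/4}$;
\item[(ii)] every node with location $x$ ends with support in $[x-2/N,x+2/N]$;
\item[(iii)] no line of descent contains $m$ consecutive reserve nodes followed by a further node.
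\end{enumerate}
Indeed, (i) follows from Lemma~\ref{mom} and \eqref{tail}. The expected total mass of all nodes is at most $CT^3N^3$, so (ii) follows from \eqref{short}. By \eqref{feller}, a node of mass $\mu$ has offspring with probability at most $CN^3\mu$, so its reserve has expected mass at most $C\mu/N$. Hence (iii) fails with probability at most $CT^3N^6(C/N)^m$.

The conditional law of the evolution of a node depends only on its parent and on the earlier nodes of its generation. All of these precede it in depth-first order, so the tree can be sampled in that order. On the event $A=\{R_0(u_T)>y\}$, stop at the first node $\nu_n$ of generation $n$ which charges $(y,\infty)$. Let $\nu_0,\dots,\nu_n$ be its line of descent, with locations $x_0,\dots,x_n$. Let $U$ be the sum of the evolutions sampled so far, with $U=u$ on $[0,1]$. For $k<n$ let $m_k$ be the sum of the later siblings of $\nu_k$; in generation $0$ all nodes are siblings.

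Given the sampled evolutions, the remaining ones add up to a solution with killing $2U$, which receives the additional mass $m_k$ at time $t_k$. Let $z_t$ be a solution run backwards from $z_T=g$ to time $0$, with killing $2U_t$. Put
\[
Q_k=\exp\Big(-2\sum_{k\le j<n}\ip{m_j,z_{t_j}}\Big).
\]
Duality, applied on each time step, gives
\[
\EE_f\big[\1_Ae^{-2\ip{u_T,g}}\big]=\EE\big[\1_Ae^{-2\ip{U_T,g}}Q_0\big].
\]
Now add a solution from $f'$ with killing $2u$. The total has law $\PP_{f+f'}$, and the unexplored part receives the additional mass $f'$ at time $0$. So
\[
\EE\big[\1_Ae^{-2\ip{U_T,g}}Q_0\,e^{-2\ip{f',z_0}}\big]\le\EE_{f+f'}\big[e^{-2\ip{u_T,g}}\big]\le\EE_{f'}\big[e^{-2\ip{u_T,g}}\big].
\]
From now on we condition on an outcome of the exploration in $A$ whose sampled part satisfies (i)--(iii). Thus $U$, $x_k$ and $m_k$ are deterministic. By the last two displays, Proposition~\ref{glue} follows once we show
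\begin{equation}\label{goal}
\EE\big[Q_0;\ \ip{f',z_0}>0\big]\le CN^5T^{-\alpha/4}.
\end{equation}

\subsection{The mass that crosses}

Let $\mathcal I$ be the set of $k$ with $T^{1/4}\le t_k\le T-2$. By (ii), $|x_{k+1}-x_k|\le3/N$. Hence $x_k\le T^{1/3}$ for the smallest $k\in\mathcal I$, and $x_k\ge y-\sqrt T/2$ for the largest.

We build $z$ in layers. The first layer $z'$ evolves like $z$, except that at each time $t_k$, $k\in\mathcal I$, it is multiplied by a continuous cutoff equal to $1$ on $(-\infty,x_k]$ and to $0$ on $[x_k+1/N,\infty)$. Let $d_k$ be the part removed. Then, for $k\in\mathcal I$ in decreasing order, start a layer from $d_k$ at time $t_k$, with killing $2U$ plus twice the layers already built. The sum of all layers has the law of $z$.

By \eqref{tail} and \eqref{short}, the following hold with probability $1-O(1/T)$. Nothing is removed at the first cut. Between two cuts the support of $z'$ advances by at most $1/N$, so each $d_k$ is supported in $[x_k,x_k+5/N]$. After the last cut, $z'$ does not reach $\sqrt T$. On this event, $\ip{f',z_0}>0$ forces one of the later layers to live for time at least $T^{1/4}$. Put
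\[
Y_k=\ip{z_{t_k},\1_{[x_k,x_k+5/N]}} .
\]
We have $Q_0\le Q_{k+N^2}$, and $Q_{k+N^2}$, $d_k$ and $Y_k$ are determined by the layers built before the one from $d_k$. So Proposition~\ref{arm} gives
\begin{equation}\label{layers}
\EE\big[Q_0;\ \ip{f',z_0}>0\big]\le O(1/T)+CT^{-\alpha/4}\sum_{k\in\mathcal I}\EE[Q_{k+N^2}Y_k].
\end{equation}

\subsection{Proof of Proposition~\ref{glue}}

Fix $k\in\mathcal I$. By (iii) there is $j\in[k,k+m)$ such that $\nu_j$ is not a reserve node. The reserve $h$ of $\nu_{j-1}$ then has mass exactly $N^{-4}$, satisfies $h\le m_j$, and is supported within $C/N$ of $x_k$.

Let $t^*=t_{k+N^2}=t_k+1/N$ and $s=t^*-t_j=1/N-O(N^{-3})$. Write $\EE^*$ for conditioning on $(z_t)_{t\ge t^*}$, and $P_s$ for the semigroup of $\partial_{xx}$. For $|x-x_k|\le1$, the heat kernels from $x$ at times $1/N$ and $s$, evaluated at any points within $C/N$ of $x_k$, are comparable. For $|x-x_k|>1$ they are exponentially small. Hence
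\[
P_{1/N}\1_{[x_k,x_k+5/N]}(x)\le CN^3P_sh(x)+Ce^{-N/10}e^{-|x-x_k|}.
\]
The mild form of the equation gives $\EE^*Y_k\le C\ip{z_{t^*},P_{1/N}\1_{[x_k,x_k+5/N]}}$. Since $U\le N$, the reaction term of $z$ is at least $-3Nz-z^2\1_{\{z>N\}}$. As $Ns\le1$, it follows that
\[
\EE^*\ip{z_{t_j},h}\ge e^{-3}\ip{z_{t^*},P_sh}-\EE^*\int_{t_j}^{t^*}\ip{z_t^2\1_{\{z_t>N\}},P_{t-t_j}h}\,dt .
\]
Finally, $\ip{z_{t_j}\wedge N,h}\le1$, so
\[
\ip{z_{t_j},h}\le C\big(1-e^{-2\ip{m_j,z_{t_j}}}\big)+\ip{z_{t_j}\1_{\{z_{t_j}>N\}},h}.
\]
Since $t^*\le T-1$, Lemma~\ref{mom} shows that all error terms have expectations smaller than any power of $1/T$. Multiply by $Q_{k+N^2}$, which is known at time $t^*$, and take expectations:
\[
\EE[Q_{k+N^2}Y_k]\le CN^3\,\EE[Q_{k+N^2}-Q_k]+O(T^{-3}).
\]
The sum of $Q_{k+N^2}-Q_k$ over $k$ telescopes in each residue class modulo $N^2$, so it is at most $N^2$. Together with \eqref{layers} this proves \eqref{goal}. \qed

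\section{The right marker at the critical point}\label{s5}

\subsection{Sublinear growth}

\begin{proposition}\label{sublin}
At $\theta=\theta_c$ there is $\sigma>0$ such that $e(t):=\EE H_t\le Ct^{1-\sigma}$ for all $t\ge1$.
\end{proposition}

\begin{proof}
Suppose not, and fix a small $\eta>0$.

\textit{Step 1: a scale with linear growth.} By \eqref{sub}, $e(t)/t$ is non-increasing along powers of two. Let $K\ge4$ be a power of two. There are arbitrarily large powers of two $t$ with
\begin{equation}\label{lin}
e(Kt)\ge(K-1)e(t)\quad\text{and}\quad e(t)\ge t^{3/4}.
\end{equation}
Indeed, take $\sigma\le1/8$ and a large power of two $t'$ with $e(t')\ge(t')^{1-\sigma}$. All powers of two in $[\sqrt{t'},t']$ satisfy the second condition. If none satisfied the first, then $e(t')/t'\le C(1-1/K)^{\log t'/(2\log K)}$, which is false for small $\sigma$.

Put $T=Kt/4$ and $L=Ke(t)/400$. For large $t$ we have $\sqrt T\le L\le CT$. The last inequality in \eqref{sub} gives $\PP(H_t>2ke(t))\le2^{-k}$, so $\operatorname{Var}H_t\le Ce(t)^2$. Comparison with sums of independent copies of $H_t$ gives $\EE(H_{jT}-100jL)^+\le CL/\sqrt K$ for $j\le4$. With \eqref{lin}, also $\EE(400L-H_{4T})^+\le CL/\sqrt K$. For large $K$ there is thus $f_0\in\SC$ with $R_0(f_0)\le0$ such that
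\begin{equation}\label{ray}
\PP(H_T>101L)<\eta,\qquad\PP(H_{2T}>201L)<\eta,\qquad\PP_{f_0}\Big(\sup_{s\le4T}R_0(u_s)>399L\Big)>1-\eta .
\end{equation}
By monotonicity and Notation~\ref{nota}.1, \eqref{ray} still holds at some $\theta<\theta_c$. We work at this $\theta$ from now on.

\textit{Step 2: the fastest descendants move straight.} By \eqref{ray} and the Markov property, $\PP_{f_0}(R_0(u_{2T})>198L)\ge1-3\eta$. Let $\chi_x$ be the trapezoid equal to $1$ on $[x-3L,x+3L]$ and supported in $[x-4L,x+4L]$. If $R_0(u_T)\le101L$, then $(1-\chi_{100L})u_T$ lies to the left of $97L$, and its descendants pass $198L$ within time $T$ with probability at most $\eta$. By Notation~\ref{nota}.2,
\begin{equation}\label{straight}
\EE_{f_0}\big[p^+_{100L}(u_T)\big]\le5\eta,\qquad\text{where }p_x^+(f)=\PP_{\chi_xf}\big(R_0(u_T)\le x+50L\big).
\end{equation}
Define $p^-_x(f)=\PP_{\chi_xf}(L_0(u_T)\ge x-50L)$ symmetrically.

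\textit{Step 3: changing direction.} Suppose $p_0^+(f)\le\sqrt\eta$, and let $x=\pm20L$. Reflecting and translating \eqref{straight} gives $f'\in\SC$ with $L_0(f')\ge80L$ and $\EE_{f'}[p^-_x(u_T)]\le5\eta$. Let $v$ be an independent solution whose initial data increase to infinity on $(-\infty,x-50L)$ and vanish elsewhere. By duality, $p_x^-(F)$ is the decreasing limit of $\EE e^{-2\ip{F,g}}$ with $g=\chi_xv_T$. Note that $R_0(g)\le24L$. Apply Proposition~\ref{glue}, translated by $4L$, to $\chi_0f$, $f'$, $g$ and $y=50L$. Averaging over $g$ and passing to the limit gives, for large $T$,
\[
\EE_{\chi_0f}\big[\1_{\{R_0(u_T)>50L\}}\,p_x^-(u_T)\big]\le6\eta .
\]
By Markov's inequality, with $\PP_{\chi_0f}$-probability at least $1-13\sqrt\eta$ we have $p^-_{x}(u_T)\le\sqrt\eta$ for both $x=\pm20L$. By \eqref{ray}, this solution stays in $[-105L,105L]$ up to time $T$ except with probability $2\eta$. So the same conclusion holds with probability at least $1-15\sqrt\eta$ for the solution from $f$ in any domain containing $(-110L,110L)$.

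Let $\SG_{i,j}=\{f:p^\pm_{20Li}(f)\le\sqrt\eta\}$, with the sign $(-1)^j$. These sets are increasing, and non-empty by \eqref{straight}. Let $I_i$ be a domain between $20Li+(-110L,110L)$ and $20Li+(-200L,200L)$. For small $\eta$, Lemma~\ref{peierls} gives $\theta\ge\theta_c$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We first note, as in \cite{G81}, that a negative speed forces fast extinction. If $B(\theta)<0$, then $\EE X_{t_0}<0$ for some $t_0$. By \eqref{tail}, $\EE e^{\lambda X_{t_0}}<1$ for some $\lambda>0$, and \eqref{sub} gives $\EE e^{\lambda X_t}\le Ce^{-ct}$. By symmetry, uniformly over $f$ supported in $[-1,1]$,
\[
\PP_f(\tau>t)\le2\PP(X_t\ge-1)\le Ce^{-ct}.
\]
By Notation~\ref{nota}.2, exponential decay follows for all $f\in\SC$. Split an initial state on the left half-line into $O(t^2)$ translates of such states and a remainder to the left of $-2t^2$. This gives $\PP(X_t>-t^2)\le Ct^2e^{-ct}+\PP(H_t>t^2)\to0$. Since $\EE X_t^+\le Ct$, we conclude that $B(\theta)=-\infty$.

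In particular $B(\theta)\ge0$ for $\theta>\theta_c$. Proposition~\ref{incr} with $\theta_1\downarrow\theta_c$ gives the lower bound in c). Proposition~\ref{sublin} gives $B(\theta_c)\le0$. So Proposition~\ref{incr} with $\theta_2=\theta_c$ shows that $B(\theta)<0$ for all $\theta<\theta_c$. This proves a).

For $\theta_c<\theta\le\theta_c+1$ and $N\ge t\ge1$, we claim that
\begin{equation}\label{pert}
0\le(t+1)B(\theta)\le\EE_\theta[X_{t+1}\vee(-N)]\le\EE_{\theta_c}[X_t\vee(-N)]+C+C(\theta-\theta_c)N^2 ,
\end{equation}
where the index denotes the parameter. Only the last inequality needs proof. By \eqref{tail} and Notation~\ref{nota}.2, at a bounded cost we may restrict to initial states supported in $[-CN,0]$ and truncate the marker from above at $CN$. By Lemma~\ref{mom}, such solutions have expected mass at most $CN$ during $[1,t+1]$. Now lower the parameter to $\theta_c$ from time $1$ on. By Notation~\ref{nota}.1 and Pinsker's inequality, this changes the law by at most $C(\theta-\theta_c)N$ in total variation. For the modified process, the marker at time $t+1$ is dominated by $H_1(\theta)+X_t(\theta_c)$. This proves \eqref{pert}.

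Let $\theta\downarrow\theta_c$ and then $N\to\infty$ in \eqref{pert} to obtain $\EE_{\theta_c}X_t\ge-C$. Hence $\EE_{\theta_c}|X_t|\le2e(t)+C$, and b) follows from Proposition~\ref{sublin}. Finally, $N=t=(\theta-\theta_c)^{-1/2}$ in \eqref{pert} gives $B(\theta)\le C(\theta-\theta_c)^{\sigma/2}$. Renaming $\sigma$ completes the proof of c). \qed

\section{Appendix}

\subsection{Proof of Lemma~\ref{seed}}

By translation and monotonicity we may take $x=0$, with $f$ supported in $[-1,1]$ and of mass $\mu\le1$. Let $\psi(y)=\cos(\pi y/4)$. For $t\le1$, the mild form gives $\EE\ip{u_t,1}\le C\mu$ and $\EE\ip{u_t^2,1}\le C\mu t^{-1/2}$. Testing the equation against $\psi$ gives $\EE\ip{u_t,\psi}\ge\mu/\sqrt2-C\mu\sqrt t$. This is at least $\mu/2$ at a fixed small time $t_0\le1/2$. For a large constant $K$, the variable $Y=\ip{u_{t_0}\wedge K,\psi}$ therefore has mean at least $\mu/4$. Since $Y\le4K$, and $\PP(Y>0)\le C\mu$ by \eqref{feller}, we get $\PP(Y\ge c)\ge c\mu$.

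It remains to bound $\PP_g^{(-2,2)}(\zeta(u_t)\ne\emptyset)$ from below, uniformly over $t\in[1/2,2]$ and $g\le K$ with $\ip{g,\psi}\ge c$. Consider first super-Brownian motion in $(-2,2)$. There $\ip{u_t,\psi}$ has mean bounded below and second moment bounded above, and the $1/4$-H\"older norm of $u_t$ has bounded moments. So with probability at least $c$ we have $\max u_t\ge c$ and a H\"older norm at most $C$. If $b$ is small, a site is then occupied. The bracket in Notation~\ref{nota}.1 has bounded expectation under super-Brownian motion, so the logarithm of the density is tight, uniformly in $g$. The lower bound therefore transfers to \eqref{spde}. \qed

\subsection{Proof of Lemma~\ref{coup}}

Replace $\sqrt u$ by $\sigma_k(u)=\sqrt u\wedge ku$ and $u^2$ by $u(u\wedge k)$. The coefficients are now Lipschitz, and we solve all the equations with the same white noise. By the comparison theorem \cite{DP93,S94} (see also \cite[Section~2.1]{MT94}), these solutions are ordered whenever their initial states, drifts and domains are. Moment bounds uniform in $k$ make the countable family tight for locally uniform convergence after the starting times. As in the existence proof of \cite{S94}, each member of a subsequential limit solves the martingale problem for \eqref{spde} in its domain, with respect to the filtration of the whole family.

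a) Uniqueness in law gives the Markov property. Solutions in disjoint domains have orthogonal martingale parts, so their sum solves the equation in the union of the domains. So does a sum of independent solutions. Uniqueness in law in the union gives the conditional independence.

b) This holds for the approximations. It passes to the limit because occupation of a site is an open condition.

c) Let $S$ be the first time that the solution in $I$ charges a point at distance less than $1$ from $I^c$. Up to time $S$ its total mass has drift $\ip{u,\theta-u}$, just as for the solution on $\RR$. The two solutions are ordered, so the difference $Y\ge0$ of their total masses satisfies $\EE Y_{t\wedge S}\le\theta\int_0^t\EE Y_{s\wedge S}\,ds$. Hence it vanishes up to time $S$.

d) Let $\Phi$ be a bounded continuous increasing functional of the $k$th approximation. Adding a constant $c>0$ to the white noise on a space-time rectangle adds the non-negative drift $c\sigma_k(u)$ there, and so increases $\Phi$. Thus the conditional expectation of $\Phi$, given the noise integrals over finitely many disjoint rectangles, is an increasing function of independent variables. By Harris' inequality and martingale convergence, any two such functionals are positively correlated. This passes to the limit in $k$. Each event in d) has the form $\{\Phi>0\}$ for such a functional $\Phi\ge0$, and its indicator is the limit of $1\wedge j\Phi$ as $j\to\infty$. \qed

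\end{document}
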